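# First-order logic with dependent sorts is complete for propositions as types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmgren proved that dependently sorted intuitionistic first-order logic (DFOL) is sound and complete for hyperdoctrines over categories with families, using a Lindenbaum–Tarski model. We prove completeness for the propositions-as-types interpretation, in two forms. First, every consistent countable theory has a universal model in one fixed presheaf model of type theory. More generally, all consistent hyperdoctrines over a contextual category with families have such presheaf representations if and only if weakening is injective on terms. Second, every finite signature has an explicit interpretation by closed definitions in Martin-Löf type theory with one universe, under which the inhabited sequents are exactly the derivable ones. This remains true in extensional and in univalent type theory with a hierarchy of universes.

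## 1. Introduction

### 1.1 Previous results

The main theorem of Palmgren [14] is that DFOL is sound and complete for hyperdoctrines over categories with families (cwfs). The universal model of a theory is its Lindenbaum–Tarski hyperdoctrine. Palmgren also shows that every model of Martin-Löf type theory carries a propositions-as-types hyperdoctrine, but for these he obtains only soundness. Completeness is not automatic, because this interpretation validates the axiom of choice.

The strongest related results that I know of are the following.

* **Proof-irrelevant semantics.** Makkai [12] proved Kripke completeness for dependent sorts without function symbols. Belo [3] gave a Kripke semantics with function symbols. Abbadini and Guffanti [1] give a Henkin proof of completeness for Boolean doctrines over categories with finite products.
* **Propositions as types, without dependent sorts.** Läuchli [9], and Makkai [11] in fibrational form, proved completeness for an interpretation in sets with a permutation, where falsity is not the empty type. Tait [18] proved that Curry–Howard type theory with strong existential elimination is conservative over intuitionistic first-order logic. Awodey and Bauer [2] proved conservativity of extensional type theory for a fragment of logic with equality, the left-stable formulas.
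* **Closed interpretations (de Jongh theorems).** The first-order logic of Heyting arithmetic is intuitionistic logic (Leivant [10]), and so is that of CZF (Passmann [15]). Otten and van den Berg [13] obtain a de Jongh theorem for type theories with one level of universes, by reduction to higher-order arithmetic.

The results below cover all formulas, dependent sorts and function symbols, hierarchies of universes, and univalence. They also identify exactly the bases over which completeness holds.

### 1.2 Definitions

We use the cwf notation of [14]: $\mathrm{Ty}(\Gamma)$, $\mathrm{Tm}(\Gamma,A)$, projections $p_A:\Gamma.A\to\Gamma$, pairing $\langle f,a\rangle$, and substitution $A\{f\}$. The empty context is $1$. A cwf is *contextual* if every context is uniquely of the form $1.A_1\dots A_n$. Small contextual cwfs correspond to generalized algebraic theories, with equations allowed.

A *hyperdoctrine* $P$ over a cwf assigns to each context a Heyting prealgebra $P(\Gamma)$, contravariantly. Substitution along $p_A$ has adjoints $\exists_A$ and $\forall_A$ satisfying the Beck–Chevalley condition. We call $P$ *consistent* if $\top\not\le\bot$ in $P(1)$.

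A cwf with $\Sigma,\Pi,+,N_0,N_1$ carries the propositions-as-types hyperdoctrine $\mathrm{PAT}$ [14, §7.2]. Here $\mathrm{PAT}(\Gamma)=\mathrm{Ty}(\Gamma)$, and $A\le B$ means that there is a map $\Gamma.A\to\Gamma.B$ over $\Gamma$. Disjunction is $+$ and existence is $\Sigma$, with no truncation.

An *embedding* $(F,G):(\mathcal C,P)\to(\mathcal C',P')$ consists of a strict cwf morphism $F$ and maps $G:P(\Gamma)\to P'(F\Gamma)$. These maps must preserve and reflect $\le$, and commute with substitution, connectives and quantifiers up to mutual $\le$.

A *forest* is a poset in which each set $\{u:u\le v\}$ is a finite chain. Let $W_\kappa$ be the forest of nonempty finite sequences of elements of the cardinal $\kappa$.

For a forest $V$, let $\mathcal K(V)$ be the usual presheaf cwf. Its contexts are functors $X:V\to\mathbf{Set}$. Its types over $X$ are set-valued functors on the poset $\int X$ of pairs $(v,x)$ with $x\in X(v)$. Besides $\mathrm{PAT}$, it carries the hyperdoctrine $\mathrm{Sub}$ of subfunctors, whose operations are given by Kripke's clauses.

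A cwf has *injective weakening* if, for all $A,B\in\mathrm{Ty}(\Gamma)$ and $a,b\in\mathrm{Tm}(\Gamma,B)$,
$$a\{p_A\}=b\{p_A\}\quad\Longrightarrow\quad a=b. \tag{IW}$$

A cwf with the type formers above *separates the Booleans* if it has a family $Z$ over $N_1+N_1$ such that $Z(\mathrm{inl}\,*)$ and $\neg Z(\mathrm{inr}\,*)$ are inhabited. This holds in $\mathcal K(V)$, and in any model with a universe containing $N_0$ and $N_1$.

### 1.3 Results

**Theorem A.** *Let $\mathcal C$ be a small contextual cwf. Below, $P$ ranges over small consistent hyperdoctrines over $\mathcal C$, and $\kappa$ over infinite cardinals bounding the size of $(\mathcal C,P)$.*

**(a)** *Every $P$ embeds in $(\mathcal K(W_\kappa),\mathrm{Sub})$.*

**(b)** *The following are equivalent.*

1. *$\mathcal C$ has injective weakening.*
2. *Every $P$ embeds in $(\mathcal K(W_\kappa),\mathrm{PAT})$.*
3. *Every $P$ embeds in the $\mathrm{PAT}$ hyperdoctrine of some cwf that separates the Booleans.*

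Part (a) adapts the known Henkin method. The new content is (b).

A DFOL *signature* $\mathcal L$ consists of declarations
$$S(\bar x)\ \text{type}\ \ (\Gamma_S),\qquad f(\bar x):A_f\ \ (\Gamma_f),\qquad R(\bar x)\ \text{formula}\ \ (\Gamma_R).$$
As in Palmgren's soundness theorem, we use de Bruijn variables and have no hidden arguments. The free cwf $\mathcal F_{\mathcal L}$ is then contextual. It satisfies (IW), because weakening does not change the expression underlying a term.

Apply Theorem A to a Lindenbaum–Tarski hyperdoctrine. It follows that **every consistent countable DFOL theory has a universal model in the single hyperdoctrine $(\mathcal K(W_\omega),\mathrm{PAT})$.** To obtain a model in the strict sense of [14], keep the values of $G$ on predicate symbols and extend by recursion on formulas.

Our second theorem replaces the presheaf model by the syntax of type theory itself. Let $\mathsf{ML}$ be intensional Martin-Löf type theory with $\Sigma,\Pi,+,N_0,N_1,N,\mathrm{Id}$ and one universe $U$.

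Call an extension of $\mathsf{ML}$ *admissible* if it is interpreted by $\mathcal K(V)$ for every countable forest $V$, or by the simplicial model $\mathcal S(V)$ of §2 for every such $V$. In either case the interpretation must extend the standard one of $\mathsf{ML}$. The main examples are:

* extensional type theory with a hierarchy of universes, W-types, quotients and a subobject classifier, interpreted in presheaves as in [6, 7];
* the homotopy type theory interpreted by Shulman [16], with univalent universes, W-types, pushouts, truncations and further higher inductive types.

A signature is *finite* if it is a finite list of declarations, each well formed over the earlier ones. An interpretation $I$ of its symbols in type theory extends to formulas by propositions as types. It sends a sequent $s=(\varphi\Rightarrow_\Gamma\psi)$ to the type $s^I=\Pi_{\bar x:\Gamma^I}(\varphi^I\to\psi^I)$. For a theory $T$, we write $\mathbb T+T^I$ for the type theory $\mathbb T$ with a constant of type $s^I$ for each $s\in T$.

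**Theorem B.** *Every finite signature $\mathcal L$ has an explicit interpretation $\flat$ by closed definitions in $\mathsf{ML}$ with the following property. For every $\mathcal L$-theory $T$, every sequent $s$ and every admissible $\mathbb T$,*
$$T\vdash s\ \text{ in DFOL}\iff s^\flat\text{ is inhabited in }\mathbb T+T^\flat .$$

In particular, Palmgren's universal hyperdoctrine for the empty theory embeds in the $\mathrm{PAT}$ hyperdoctrine of the term model of $\mathsf{ML}$, with no constants or axioms added.

**Corollary C.** *Let $T$ be a theory over a directed union of finite signatures. Extend an admissible type theory by constants for the symbols and axioms of $T$; sorts and predicates may be taken to be $U$-valued. The result is conservative over $T$ under propositions as types.*

**Scope.** The metatheory is ZFC, with inaccessible cardinals where universes are interpreted, whereas Palmgren's is constructive. Theorem B interprets sorts by defined types, whereas Leivant's theorem uses $N$ itself.

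As always in DFOL, equality is a predicate governed by axioms. It cannot in general be read as $\mathrm{Id}$. Under that reading, choice proves the intuitionistically underivable formula
$$\forall x\exists y\,Rxy\to\forall xx'\exists yy'\,\bigl(Rxy\wedge Rx'y'\wedge(x=x'\to y=y')\bigr);$$
see [17]. The converse direction of Theorem A(b) generalizes this obstruction.

**Sources of the methods.** Section 3 is Henkin's construction in doctrinal form, as in [1]. Choosing witnesses at minimal nodes of a tree is the device used for Skolem functions in Kripke models [17]. Reading the shape of a Kripke frame with second-order formulas goes back to de Jongh and Smoryński [4]; see also [8]. The operator $L$ in §5 is the known coderivative [5].

## 2. Supports on a forest

### 2.1 Two models of type theory

Let $V$ be a forest. Regard sets as discrete simplicial sets, and give the functors $V\to\mathbf{sSet}$ the injective model structure. Its cofibrations are the monomorphisms and its weak equivalences are nodewise. Its fibrations are, in particular, nodewise Kan fibrations.

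A trivial cofibration induces an isomorphism on $\pi_0$. Hence every discrete functor is fibrant, and every map from a fibrant functor to a discrete one is a fibration.

Shulman [16] shows that this model category interprets type theory with univalent universes. We call the resulting model $\mathcal S(V)$. We use the following features, which it shares with $\mathcal K(V)$.

* A type $B$ over $X$ determines a fibration $p_B:X.B\to X$, and its terms are the sections.
* Substitution is pullback, $\Sigma$ is composition, $\Pi$ is right adjoint to pullback, and $\mathrm{Id}$ is a path object.
* $N_0$ is empty. We take $N$ to be the constant functor $\mathbb N$, which is fibrant.
* Every fibration between contexts with small fibres is classified by $U$.

We treat both models at once. For $\mathcal K(V)$, read "contractible" as "singleton" and "trivial fibration" as "isomorphism".

A *point* of $X$ is a pair $(v,x)$ with $x$ a vertex of $X(v)$. Its restriction to $u\ge v$ is $(u,x|u)$. A type $B$ *holds* at $(v,x)$ if its fibre $B(v,x)$ is nonempty. It is a *proposition* if all its fibres are empty or contractible.

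**Lemma 1.**

(a) *Let $C$ be a proposition over $X.B$. Then $\Pi_BC$ is a proposition. It holds at $(v,x)$ if and only if $C$ holds at every point $(u,x|u,b)$ with $u\ge v$.*

(b) *Let $H$ be a closed type with every $H(v)$ contractible. Then $H$ has a global element $h_0$. For each type $C$ over $X\times H$, evaluation $\Pi_{h:H}C\to C[h_0]$ is a trivial fibration over $X$.*

*Proof.* (a) Pull back along the map from the representable functor at $v$ that picks out $x$. If the stated condition fails, then $C$ has no section there, so the fibre of $\Pi_BC$ is empty. If it holds, then $C$ becomes a fibration with contractible fibres, that is, a trivial fibration. Dependent products preserve trivial fibrations, since pullback preserves monomorphisms. So the fibre is contractible.

(b) The trivial fibration $H\to1$ has a section $h_0$. A lifting problem for evaluation against a monomorphism $Y\subseteq Y'$ transposes to one for $p_C$ against
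$$(Y\times H)\cup(Y'\times\{h_0\})\subseteq Y'\times H.$$
This inclusion is a trivial cofibration. ∎

### 2.2 Supports determine entailment

Call a functor $X_0:V\to\mathbf{Set}$ *monic* if all its restriction maps are injective. A point $(v,x)$ of $X_0$ then has at most one predecessor over each $u\le v$, and any two of its predecessors are comparable. So $\int X_0$ is a forest.

In a forest, every up-set is the disjoint union of the cones above its minimal elements.

**Lemma 2.** *Let $X$ be fibrant, let $X_0$ be monic, and let $q:X\to X_0$ have contractible fibres at every node. For a type $B$ over $X$, let $\operatorname{supp}B\subseteq X_0$ be the image of $qp_B$.*

(a) *$B$ holds at $(v,x)$ if and only if $qx\in(\operatorname{supp}B)(v)$.*

(b) *The map $\operatorname{supp}:\mathrm{PAT}(X)\to\mathrm{Sub}(X_0)$ is surjective, and $B\le B'$ if and only if $\operatorname{supp}B\subseteq\operatorname{supp}B'$.*

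*Proof.* Part (a) follows by path lifting, since the fibres of $q$ are connected.

For (b), the inclusion of a subfunctor of $X_0$ is a fibration with small fibres. Its pullback along $q$ gives a type with that support. Also, $B\le B'$ clearly implies the inclusion of supports.

Conversely, suppose that $\operatorname{supp}B\subseteq Y:=\operatorname{supp}B'$. Over each minimal point of $Y$, choose a point of $X.B'$. Every point of $Y$ lies above exactly one minimal point. So restricting the chosen points defines a natural map $r:Y\to X.B'$ over $X_0$. Put
$$g=rqp_B:X.B\to X.B'.$$
Then $qp_{B'}g=qp_B$.

In $\mathcal K(V)$ the map $q$ is invertible, so $g$ is a map over $X$. In general $q$ is a trivial fibration and $X.B$ is cofibrant, so $p_{B'}g$ is homotopic to $p_B$. Lift this homotopy along the fibration $p_{B'}$, starting at $g$. Its other end is a map $X.B\to X.B'$ over $X$. ∎

**Lemma 3.** *Let $\mathcal C$ be contextual. Let $F:\mathcal C\to\mathcal K(V)$ be a cwf morphism with every $F\Gamma$ monic, and let $I$ be a cwf morphism from $\mathcal C$ to $\mathcal K(V)$ or $\mathcal S(V)$. Suppose that there are maps $q_\Gamma:I\Gamma\to F\Gamma$, natural in $\Gamma$, with contractible fibres. Then the maps*
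$$\operatorname{supp}:\mathrm{PAT}(I\Gamma)\to\mathrm{Sub}(F\Gamma)$$
*are equivalences of preorders that commute with substitution, connectives and quantifiers.*

*Proof.* Each $I\Gamma$ is an iterated extension of $1$, so it is fibrant. The maps are equivalences by Lemma 2(b). They commute with substitution by Lemma 2(a) and the naturality of $q$. The connectives are determined by the order, and the quantifiers are adjoints to substitution, so both are preserved. ∎

## 3. The Kripke representation

In this section, a *doctrine* $D=(\mathcal C,P)$ is a small contextual cwf with a small hyperdoctrine whose fibres are partial orders. Any hyperdoctrine may be replaced by its poset reflection, so this restriction is harmless. Morphisms preserve all structure strictly.

If contexts are sorted by length, doctrines are the models of a finitary essentially algebraic theory. So colimits of chains exist and are computed on underlying sets. We suppress the transition maps of a chain from the notation.

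A *sentence* is an element of $P(1)$. It is *true* if it equals $\top$. A doctrine is *prime* if:

* $\bot$ is not true;
* whenever $\varphi\vee\psi$ is true, so is $\varphi$ or $\psi$;
* whenever $\exists_A\varphi$ is true, so is $\varphi\{\langle\mathrm{id},a\rangle\}$ for some closed term $a$ of type $A$.

### 3.1 Extensions

For $\theta\in P(\Delta)$, define a doctrine $D[\Delta,\theta]$ as follows. Its contexts are the iterated extensions of $\Delta$, and its morphisms are the maps over $\Delta$. Its types and terms are those of $\mathcal C$. Its predicates are those of $P$, preordered by $\theta\wedge\varphi\le\psi$ (with $\theta$ suitably weakened) and taken up to equivalence.

The quantifiers remain adjoints, because
$$\begin{aligned}
\theta\wedge\varphi\le\forall_A\psi&\iff(\theta\wedge\varphi)\{p_A\}\le\psi,\\
\theta\wedge\exists_A\psi\le\varphi&\iff\psi\le(\theta\to\varphi)\{p_A\}\iff\theta\{p_A\}\wedge\psi\le\varphi\{p_A\}.
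\end{aligned}$$

Substitution along $\Delta\to1$ is a morphism $D\to D[\Delta,\theta]$, by the cwf laws and Beck–Chevalley. The diagonal of $\Delta$ becomes a closed element $\delta:1\to\Delta$ of the new doctrine. For $\psi\in P(\Delta)$,
$$\psi\{\delta\}\text{ is true in }D[\Delta,\theta]\iff\theta\le\psi\text{ in }D. \tag{1}$$

An *extension* is a transfinite composite of morphisms of the form $D\to D[\Delta,\theta]$.

**Lemma 4.** *If $D$ satisfies (IW) and $D\to D'$ is an extension, then $D'$ satisfies (IW), and the extension is injective on the closed terms of each closed type.*

*Proof.* The doctrine $D[\Delta,\theta]$ inherits (IW) from $D$. On closed terms, the map $D\to D[\Delta,\theta]$ is an iterated weakening, so it is injective. Both conclusions pass to colimits of chains, since any equation in the colimit already holds at some stage. ∎

**Lemma 5.** *Let $D$ have size at most $\kappa$, with $\kappa$ infinite, and let $\chi$ be a sentence that is not true. Then $D$ has a prime extension of size at most $\kappa$ in which $\chi$ is not true.*

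*Proof.* List the pairs $(\varphi,\psi)$ with $\varphi\vee\psi$ true and the pairs $(A,\varphi)$ with $\exists_A\varphi$ true. Treat them in a chain of length at most $\kappa$, taking colimits at limit stages. Let $E$ be the current doctrine, in which $\chi$ is not true.

For a disjunction, we cannot have both $\varphi\le\chi$ and $\psi\le\chi$. Pass to one of $E[1,\varphi]$ and $E[1,\psi]$ in which $\chi$ is not true.

For an existential sentence, pass to $E[1.A,\varphi]$, which has a witness by (1). If $\chi$ became true, then $\varphi\le\chi\{p_A\}$ in $E$. This would give $\top=\exists_A\varphi\le\chi$, a contradiction.

The sentence $\chi$ cannot first become true at a limit stage. Repeat the whole construction $\omega$ times and take the colimit. Every true disjunction or existential sentence of the colimit is already true after some finite number of rounds, and is treated in the next one. All sizes remain at most $\kappa$. ∎

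### 3.2 The model

**Proposition 6.** *A consistent doctrine $D=(\mathcal C,P)$ of size at most $\kappa$ has an embedding $(F,G)$ in $(\mathcal K(W_\kappa),\mathrm{Sub})$ with all sets $F\Gamma(w)$ of size at most $\kappa$. If $\mathcal C$ satisfies (IW), then every $F\Gamma$ can be taken to be monic.*

*Proof.* We define consistent doctrines $D_w$ of size at most $\kappa$ for all finite sequences $w$ from $\kappa$, starting with $D_\emptyset=D$.

Given $D_w$, list as $(\Delta_\alpha,\varphi_\alpha,\psi_\alpha)_{\alpha<\kappa}$ all triples with $\varphi_\alpha\not\le\psi_\alpha$ over $\Delta_\alpha$, allowing repetitions. There is at least one, by consistency. By (1) and Lemma 5, there is a prime extension $D_{w\alpha}$ of $D_w[\Delta_\alpha,\varphi_\alpha]$ in which $\psi_\alpha\{\delta\}$ is not true. Thus:

> $(*)$ If $\varphi\not\le\psi$ over $\Delta$ in $D_w$, then some $D_{w\alpha}$ has a map $\delta:1\to\Delta$ with $\varphi\{\delta\}$ true and $\psi\{\delta\}$ not true.

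We define $F\Gamma$ by recursion on the length of $\Gamma$, together with natural bijections $x\mapsto\hat x$ from $F\Gamma(w)$ to $\mathrm{Hom}_{D_w}(1,\Gamma)$, for $w\in W_\kappa$. Put $F1=1$ and
$$FA(w,x)=\mathrm{Tm}_{D_w}(1,A\{\hat x\}),\qquad F(\Gamma.A)=F\Gamma.FA,\qquad\widehat{(x,a)}=\langle\hat x,a\rangle .$$
Restriction is given by the extensions $D_w\to D_u$. For terms and context maps, put $Fa(w,x)=a\{\hat x\}$ and $\widehat{Ff(x)}=f\circ\hat x$. The cwf laws in the $D_w$ show that $F$ is a strict cwf morphism. Finally, put
$$G\varphi=\{(w,x):\varphi\{\hat x\}\text{ is true in }D_w\}.$$

This is a subfunctor, and $G$ preserves substitution, $\top$ and $\wedge$. It preserves $\bot$, $\vee$ and $\exists$ by primeness and Beck–Chevalley. Modus ponens and instantiation give
$$G(\varphi\to\psi)\subseteq(G\varphi\to G\psi),\qquad G(\forall_A\varphi)\subseteq\forall_{FA}G\varphi .$$
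We check the reverse inclusions.

If $(\varphi\to\psi)\{\hat x\}$ is not true in $D_w$, then $\varphi\{\hat x\}\not\le\psi\{\hat x\}$. By $(*)$, some restriction of $(w,x)$ lies in $G\varphi$ but not in $G\psi$.

If $(\forall_A\varphi)\{\hat x\}$ is not true, then by Beck–Chevalley the pullback of $\varphi$ to $1.A\{\hat x\}$ is not $\top$. By $(*)$, there are a child $u$ of $w$ and an $a\in FA(u,x|u)$ with $(u,x|u,a)\notin G\varphi$.

So $G$ preserves all the operations. It reflects $\le$ by $(*)$ for the empty sequence.

Under (IW), Lemma 4 shows that each map $FA(w,x)\to FA(u,x|u)$ is injective. By induction on length, every $F\Gamma$ is then monic. ∎

This proves Theorem A(a).

## 4. Proof of Theorem A(b)

**(1) ⇒ (2).** Take $(F,G)$ from Proposition 6. Replace each $G\varphi$ by the subsingleton family with that support. Lemma 3, with $I=F$ and $q$ the identity, shows that the result is an embedding in $\mathrm{PAT}$.

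**(2) ⇒ (3).** The cwf $\mathcal K(W_\kappa)$ separates the Booleans.

**(3) ⇒ (1).** Suppose that $a\ne b$ in $\mathrm{Tm}(\Gamma,B)$ and $a\{p_A\}=b\{p_A\}$. Let $\bar a,\bar b:\Gamma\to\Gamma.B$ be the corresponding sections. Then $\bar a\ne\bar b$ and $\bar ap_A=\bar bp_A$.

For each context $\Delta$, let $M\Delta$ be the functor on the chain $0<1$ given by precomposition with $p_A$:
$$\mathrm{Hom}(\Gamma,\Delta)\longrightarrow\mathrm{Hom}(\Gamma.A,\Delta).$$
The functor $M$ preserves pullbacks and the terminal object. So $P(\Delta)=\mathrm{Sub}(M\Delta)$ is a small consistent hyperdoctrine over $\mathcal C$.

Let $\varphi\in P(\Gamma.B)$ contain every point except $(0,\bar b)$. Let $\psi$ contain every point except $(0,\bar a)$. Then $\varphi\vee\psi=\top$. Put
$$\chi=(\varphi\{\bar a\}\wedge\varphi\{\bar b\})\ \vee\ (\psi\{\bar a\}\wedge\psi\{\bar b\})\ \vee\ \neg\exists_A\top\quad\in P(\Gamma).$$
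The first two disjuncts fail at $(0,\mathrm{id}_\Gamma)$. So does the third, because $\mathrm{id}_{\Gamma.A}$ witnesses $\exists_A\top$ at the later point $(1,p_A)$. Hence $\chi\ne\top$.

Suppose that $(F,G)$ is an embedding as in (3). Then $G\varphi+G\psi$ has a term $c$. Let $\mathrm{tag}:G\varphi+G\psi\to N_1+N_1$ be the evident map, and put $E=Z(\mathrm{tag}\,c)$. Dependent elimination for $+$ gives
$$\top\le E\vee\neg E,\qquad E\le G\varphi,\qquad\neg E\le G\psi .$$

Write $E_a=E\{F\bar a\}$ and $E_b=E\{F\bar b\}$. These types become equal after weakening by $FA$. Hence both $E_a\wedge\neg E_b$ and $\neg E_a\wedge E_b$ entail $\neg\exists_{FA}\top$. The remaining cases, $E_a\wedge E_b$ and $\neg E_a\wedge\neg E_b$, entail the first and second disjuncts of $G\chi$ respectively.

Therefore $\top\le G\chi$, which contradicts the assumption that $G$ reflects the order. ∎

For example, every one-sorted algebraic theory satisfies (IW), since the term $a$ itself provides a section of $p_A$. The theory of a sort $B$ with an extensional equality type fails it: the distinct variables $x,y:B$ become equal after weakening by $\mathrm{Eq}(x,y)$.

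## 5. A closed family that can denote any sequence of truth values

Make the following definitions in $\mathsf{ML}$. We identify an element of $\mathrm{Prop}$ with its underlying type, and $i<m$ abbreviates $\Sigma_{k:N}\mathrm{Id}(i+k+1,m)$.
$$\begin{aligned}
\mathrm{Prop}&:=\Sigma_{X:U}\,\Pi_{x,y:X}\,\mathrm{Id}(x,y),\\
L(Q)&:=\Pi_{R:\mathrm{Prop}}\,\bigl(((R\to Q)\to R)\to R\bigr),\\
B_m(Q)&:=\Sigma_{R:N\to\mathrm{Prop}}\ \bigl(\Pi_{i,j:N}\,(R_i\to R_j\to\mathrm{Id}(i,j))\bigr)\times\bigl(Q\to\Sigma_{i:N}R_i\bigr)\\
&\qquad\qquad\qquad\times\Pi_{i:N}\bigl(i<m\to\neg R_i\to Q\bigr),\\
\mathsf p(n)&:=\Pi_{Q:\mathrm{Prop}}\ \bigl(L(Q)\to B_{n+3}(Q)\to(B_{n+4}(Q)\to Q)\to Q\bigr).
\end{aligned}$$
Thus $\mathsf p$ is a family of types over $N$, with no other parameters.

**Lemma 7.** *In $\mathcal K(V)$ and in $\mathcal S(V)$, the family $\mathsf p$ is a proposition. The type $\mathsf p(n)$ holds at $v$ if and only if no node $u\ge v$ has exactly $n+3$ children.*

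*Proof.* A point of $\mathrm{Prop}$ over $u$ gives a proposition on the cone ${\uparrow}u$. We use the same letter for the up-set of nodes at which it holds. Every up-set of ${\uparrow}u$ occurs in this way, because its inclusion is classified by $U$. Since $N$ is constant, every sequence of such up-sets comes from a point of $N\to\mathrm{Prop}$. We evaluate products and implications by Lemma 1(a).

Let $u^+=\{u':u'>u\}$.

*Claim 1. If $u\notin Q$, then $L(Q)$ holds at $u$ if and only if $Q=u^+$.*

Suppose that $Q\ne u^+$, and take $R=u^+$. Then $R\to Q$ fails at $u$, and $R$ holds at all later nodes. So $(R\to Q)\to R$ holds at $u$, while $R$ does not. Hence $L(Q)$ fails.

Suppose that $Q=u^+$, and that $(R\to Q)\to R$ holds at some $u'\ge u$. If $u'>u$, then $R\to Q$ holds at $u'$, and hence so does $R$. If $u'=u$ and $u\notin R$, then $R\subseteq Q$, and again $R$ holds at $u$, a contradiction. This proves the claim.

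*Claim 2. If $Q=u^+$ and $m\ge2$, then $B_m(Q)$ holds at $u$ if and only if $u$ has at least $m$ children.*

The type $\neg R_i\to Q$ holds at $u$ exactly when $\neg R_i$ fails at $u$, that is, when $R_i$ is nonempty. If the $R_i$ are pairwise disjoint, then $\Sigma_iR_i$ is a proposition. So $B_m(Q)$ holds at $u$ exactly when there are pairwise disjoint up-sets $R_i\subseteq{\uparrow}u$ that cover $u^+$, with $R_0,\dots,R_{m-1}$ nonempty.

Since $m\ge2$, no such $R_i$ can contain $u$. The set $u^+$ is the disjoint union of the cones above the children of $u$, and each of these cones must lie in a single $R_i$. So such up-sets exist exactly when there are at least $m$ children. This proves the claim.

By Lemma 1(a), $\mathsf p(n)$ is a proposition. It fails at $v$ exactly when there are $u\ge v$ and $Q$ such that its three premises hold at $u$ and $u\notin Q$. By Claim 1, the first premise then says that $Q=u^+$. The third then says that $B_{n+4}(Q)$ fails at $u$. Claim 2 completes the proof. ∎

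Call a monotone map $\pi:V\to W$ *open* if it maps each cone ${\uparrow}v$ onto ${\uparrow}\pi v$.

**Lemma 8.** *Let $W$ be a countable forest with up-sets $(O_n)_{n\in\mathbb N}$. There are a countable forest $V$ and an open surjection $\pi:V\to W$ such that, in both models over $V$,*
$$\mathsf p(n)\text{ holds at }v\iff\pi v\in O_n .$$

*Proof.* Choose a sequence $\nu$ that lists every natural number infinitely often. For each $w\in W$, choose a sequence $e_w$ that lists every element of ${\uparrow}w$ infinitely often.

Build $V$ level by level, with nodes labelled by pairs in $W\times\mathbb N$. For each $w$ there is one root, labelled $(w,0)$. A node labelled $(w,k)$ has the following children:

* one child labelled $(e_w(k),0)$;
* one child labelled $(w,k+1)$ if $w\in O_{\nu(k)}$, and $\nu(k)+2$ such children otherwise.

Let $\pi$ be the first component of the label. It is monotone and surjective. Above a node labelled $(w,k)$ there are nodes labelled $(w,k')$ for all $k'\ge k$. The choice of $e_w$ therefore makes $\pi$ open.

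A node labelled $(w,k)$ has exactly $n+3$ children if and only if $\nu(k)=n$ and $w\notin O_n$. If $\pi v\notin O_n$, the choice of $\nu$ gives such a node above $v$. If $\pi v\in O_n$, there is none, because $O_n$ is an up-set. Now apply Lemma 7. ∎

## 6. The closed interpretation

Fix a finite signature $\mathcal L$. Number its symbols, and fix an injective primitive recursive coding $\langle\cdots\rangle$ of finite sequences of numbers.

### 6.1 Definition

We first define an auxiliary interpretation $\circ$, which uses one hypothesis $h_f$ for each function symbol. Every sort will have the form $\Sigma_{n:N}(\cdots)$. The *name* $|a|:N$ of an element is its first component, and $|\bar x|$ denotes a tuple of names.

Go through the declarations in order.

* For a type symbol, put $S^\circ(\bar x):=\Sigma_{n:N}\,\mathsf p\langle S,|\bar x|,n\rangle$.
* For a function symbol, add the hypothesis
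$$h_f:\ \Pi_{\bar x:\Gamma_f^\circ}\ \Sigma_{y:A_f^\circ}\ \mathsf p\langle f,|\bar x|,|y|\rangle,$$
and put $f^\circ(\bar x):=\mathrm{pr}_1(h_f\,\bar x)$.
* For a predicate symbol, put $R^\circ(\bar x):=\mathsf p\langle R,|\bar x|\rangle$.

Let $H$ be the iterated $\Sigma$-type of all the hypotheses, or $N_1$ if there are none. It is a closed type. We regard $\circ$ as depending on a single variable $h:H$.

To remove this variable, take the product over it. Writing $\bar xh$ for $(x_1h,\dots,x_kh)$, put
$$S^\flat(\bar x):=\Pi_{h:H}\,S^\circ_h(\bar xh),\qquad f^\flat(\bar x):=\lambda h.\,f^\circ_h(\bar xh),\qquad R^\flat(\bar x):=\Pi_{h:H}\,R^\circ_h(\bar xh).$$

These definitions are well typed. Indeed, by induction on declarations and derivations, $\bar x:\Gamma^\flat$ implies $\bar xh:\Gamma_h^\circ$, and all types $A$ and terms $t$ of $\mathcal L$ satisfy the judgemental equalities
$$A^\flat(\bar x)\equiv\Pi_{h:H}\,A^\circ_h(\bar xh),\qquad t^\flat(\bar x)\,h\equiv t_h^\circ(\bar xh). \tag{2}$$
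The second equality is immediate for variables. For $f(\bar t)$ it follows from the $\beta$-rule and the equalities for $\bar t$. The first, for $A=S(\bar t)$, follows from the second for $\bar t$.

### 6.2 Proof of Theorem B

If $T\vdash s$, then $s^\flat$ is inhabited in $\mathsf{ML}+T^\flat$, by Palmgren's soundness theorem for the $\mathrm{PAT}$ hyperdoctrine of the term model.

For the converse we may assume that $T$ is consistent, since otherwise it proves every sequent. We construct a countable forest $V$ such that, in both $\mathcal K(V)$ and $\mathcal S(V)$, the type $s^\flat$ has a term exactly when $T\vdash s$.

**Step 1: a Kripke model made of numbers.** Apply Proposition 6 to the Lindenbaum–Tarski hyperdoctrine of $T$. This gives $(F,G)$ over $W=W_\omega$, with every $F\Gamma$ countable and monic, such that
$$T\vdash(\varphi\Rightarrow_\Gamma\psi)\iff G\varphi\subseteq G\psi. \tag{3}$$

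For each type symbol $S$, the poset $\int F(\Gamma_S.S)$ is a countable forest. Number its trees, and rename each element of $FS(w,x)$ by the number of the tree in which it lies. This renaming is compatible with restriction. It is injective at each node $w$, since two points over $w$ in the same tree are both restrictions of its root.

Every type of $\mathcal L$ has the form $S(\bar t)$. So, up to isomorphism, we may assume that all the sets $FA(w,x)$ are subsets of $\mathbb N$, that $F\Gamma(w)$ consists of tuples of numbers, and that all restriction maps are inclusions.

**Step 2: coding the model in a forest.** Define up-sets of $W$ by
$$\begin{aligned}
O_{\langle S,\bar m,n\rangle}&=\{w:\bar m\in F\Gamma_S(w),\ n\in FS(w,\bar m)\},\\
O_{\langle f,\bar m,n\rangle}&=\{w:\bar m\in F\Gamma_f(w),\ n=Ff(w,\bar m)\},\\
O_{\langle R,\bar m\rangle}&=\{w:(w,\bar m)\in GR\}.
\end{aligned}$$
Let all other $O_n$ be empty. Take $\pi:V\to W$ from Lemma 8, and pull $(F,G)$ back along $\pi$, keeping the same notation.

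Since $\pi$ is open, pullback preserves Kripke's clauses. Since it is surjective, (3) still holds. The functors $F\Gamma$ remain monic. From now on we work in either $\mathcal K(V)$ or $\mathcal S(V)$.

**Step 3: $\circ$ describes this model.** Let $A$ be a type and $t$ a term of $\mathcal L$ in context $\Gamma$. We claim that, at every point $(v,h,\bar x)$ of the context $h:H,\ \bar x:\Gamma_h^\circ$:

1. $|\bar x|\in F\Gamma(v)$.
2. The name map $A^\circ(v,h,\bar x)\to\mathbb N$ has contractible fibres over the elements of $FA(v,|\bar x|)$, and empty fibres elsewhere.
3. $|t^\circ(v,h,\bar x)|=Ft(v,|\bar x|)$.

We use induction on derivations. Statement 1 for an extended context follows from statements 1 and 2 for its parts.

For $A=S(\bar t)$, the names of the arguments form the tuple $\bar m=F\bar t(v,|\bar x|)$, by induction. The fibre of the name map over $n$ is the fibre of $\mathsf p\langle S,\bar m,n\rangle$ at $v$. So Step 2 gives statement 2.

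Statement 3 is immediate for variables. For $t=f(\bar t)$, let $\bar m$ be as before, and let $n$ be the name of $t^\circ$. The second component of $h_f(\bar t^\circ)$ shows that $\mathsf p\langle f,\bar m,n\rangle$ holds at $v$. Hence $n=Ff(v,\bar m)$.

The same proof applies to each initial segment of $\mathcal L$, with the corresponding initial segment of the hypotheses.

**Step 4: each $H(v)$ is contractible.** Consider a fibre of
$$\Sigma_{y:A_f^\circ}\ \mathsf p\langle f,|\bar x|,|y|\rangle .$$
By Steps 2 and 3, the proposition $\mathsf p\langle f,|\bar x|,|y|\rangle$ holds on exactly one component of the fibre of $A_f^\circ$, the one named $Ff(v,|\bar x|)$. That component is contractible. So the displayed type has contractible fibres, and by Lemma 1(a) so does the type of $h_f$.

Thus $H$ is an iterated sum of types with contractible fibres, and each $H(v)$ is contractible.

**Step 5: $\flat$ describes the same model.** By Lemma 1(b), $H$ has a global element $h_0$ in the model. Give an element $a$ of $A^\flat$ the name $|ah_0|$. By (2) and Lemma 1(b), evaluation at $h_0$ is a trivial fibration from $A^\flat(\bar x)$ to $A^\circ_{h_0}(\bar xh_0)$, and it commutes with the interpretation of terms. So statements 1–3 hold for $\flat$ as well.

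Taking names therefore defines maps
$$q_\Gamma:\Gamma^\flat\to F\Gamma .$$
They are natural in $\Gamma$ by statement 3, since a map into a discrete functor is determined by its values on points. They have contractible fibres by statement 2 and induction on the length of $\Gamma$.

Step 2 and Lemma 1(b) give $\operatorname{supp}R^\flat=GR$ for each predicate symbol. Lemma 3 and induction on formulas now give $\operatorname{supp}\varphi^\flat=G\varphi$ for every formula. By Lemma 2(b) and (3),
$$s^\flat\text{ has a term in the model}\iff T\vdash s .$$

An admissible $\mathbb T$ is interpreted by one of the two models over $V$. The last equivalence lets us interpret the constants of $T^\flat$ in that model too. If $s^\flat$ is inhabited in $\mathbb T+T^\flat$, it then has a term in the model, and so $T\vdash s$. ∎

### 6.3 Proof of Corollary C

A derivation uses only finitely many constants. So we may assume that the signature is finite, and also that $T$ is consistent. Take $(F,G)$ over $W_\omega$ as in (3).

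The sorts and predicates of this model are discrete fibrations with countable fibres, so they are classified by $U$ in both $\mathcal K(W_\omega)$ and $\mathcal S(W_\omega)$. Interpret the new constants accordingly, one declaration at a time. This gives an interpretation $I$ with natural isomorphisms $I\Gamma\cong F\Gamma$ and with $\operatorname{supp}R^I=GR$.

By Lemma 3 and (3), the type $s^I$ has a term exactly when $T\vdash s$. Hence the constants for the axioms can be interpreted, and every sequent inhabited in the extended type theory is derivable from $T$. ∎
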